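\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\setenumerate{label=\textup{(\roman*)},leftmargin=*}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Optimal conditions for finding 2-factors of given girth in sparse pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed $\ell\ge3$ we determine, up to a constant factor, the condition under which a $(p,\lambda)$-bijumbled graph with $n$ vertices and minimum degree $\Omega(pn)$ contains every $2$-factor of girth at least $\ell$. For odd $\ell$ it is $\lambda\le\eps p^{1+1/(\ell-2)}n$, which is already needed to force a single cycle of length $\ell$. For even $\ell$ a second condition appears, and we show that it too is best possible. This solves, for every fixed girth, a problem of Han, Kohayakawa, Morris and Person. The $2$-factor is found by a deterministic polynomial time algorithm. The case $\ell=3$ removes the logarithm from the theorem of those authors and gives a new, algorithmic proof of Morris's theorem on triangle-factors. For $\ell\ge4$ the previous condition was $\lambda\le\eps p^2n$.
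\end{abstract}

\maketitle

\section{Introduction}

A graph is pseudorandom if its edges are spread about as evenly as those of a random graph of the same density. The quantitative study of such graphs began with Thomason~\cite{Th} and is surveyed in~\cite{KS}. A graph $G=(V,E)$ is \emph{$(p,\lambda)$-bijumbled} if
\begin{equation}\label{eq:jumbled}
\bigl|e(A,B)-p|A||B|\bigr|\le\lambda\sqrt{|A||B|}\qquad\text{for all }A,B\subseteq V,
\end{equation}
where $e(A,B)$ counts the adjacent pairs in $A\times B$. The main examples, with $p=d/n$, are the \emph{$(n,d,\lambda)$-graphs}: the $d$-regular graphs on $n$ vertices whose nontrivial eigenvalues lie in $[-\lambda,\lambda]$.

We ask which $2$-factors, that is, disjoint unions of cycles on $n$ vertices in total, such a graph must contain. Alon~\cite{Alon} constructed triangle-free $(n,d,\lambda)$-graphs with $\lambda=\Theta(p^2n)$, and Krivelevich, Sudakov and Szab\'o~\cite{KSS} conjectured that $\lambda\le\eps p^2n$ forces a triangle-factor when $3\mid n$. After progress in~\cite{KSS,ABHKP}, Nenadov~\cite{Nen} obtained a triangle-factor for $\lambda\le\eps p^2n/\log n$. Han, Kohayakawa, Morris and Person~\cite{HKMP} showed that, under this condition, any given $2$-factor can be found in deterministic polynomial time in a bijumbled graph of minimum degree $\Omega(pn)$. They also showed that $\lambda\le\eps p^2n$ suffices for $2$-factors without triangles. Morris~\cite{Mor} then proved the conjecture, and with it the existence of all $2$-factors for $\lambda\le\eps p^2n$.

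The authors of~\cite{HKMP} asked for the optimal, or almost optimal, condition for $2$-factors of girth at least $\ell$. For odd $\ell$ there is a natural candidate. An $(n,d,\lambda)$-graph with $\lambda^{\ell-2}\ll d^{\ell-1}/n$ contains a copy of $C_\ell$ (see~\cite[Proposition~4.12]{KS} and~\cite{BLS}), and this is tight by a construction of Alon and Kahale~\cite{AK}. Much is known for very long cycles: factors into cycles of polylogarithmic length were found in~\cite{HMMP}, and $\lambda\le\eps d$ forces a Hamilton cycle~\cite{DMMPS}. The analogous question for random graphs is treated in~\cite{FKL,CLZ}. For fixed $\ell\ge4$, however, we know of no improvement on $\lambda\le\eps p^2n$.

We answer the question for every fixed girth. Odd and even cycles behave differently. Put $d=pn$ and
\[
\Lambda_\ell=\frac{d^{\ell-1}}{n\lambda^{\ell-2}}\quad\text{for odd }\ell,\qquad\qquad
\Lambda_\ell=\frac{d^{\ell-2}}{n\lambda^{\ell-4}}\quad\text{for even }\ell .
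\]

\begin{theorem}\label{thm:main}
For every $\delta>0$, odd $g\ge3$ and even $h\ge4$ there is $\eps>0$ with the following property. Let $p\in(0,1]$ and let $G$ be a $(p,\lambda)$-bijumbled graph on $n$ vertices with
\begin{equation}\label{eq:hyp}
\delta(G)\ge\delta pn,\qquad \Lambda_g\ge1/\eps,\qquad\Lambda_h\ge1/\eps .
\end{equation}
Then $G$ contains every $2$-factor $F$ whose odd cycles have length at least $g$ and whose even cycles have length at least $h$. Given $G$, $p$ and $F$, a copy of $F$ can be found in deterministic polynomial time.
\end{theorem}

Applying~\eqref{eq:jumbled} to single vertices gives $\lambda\ge\max\{p,1-p\}\ge1/2$. Hence $\Lambda_{g+1}=\lambda\Lambda_g\ge\Lambda_g/2$, and for odd girth one condition is enough.

\begin{corollary}\label{cor:odd}
For every $\delta>0$ and odd $\ell\ge3$ there is $\eps>0$ such that any given $2$-factor of girth at least $\ell$ can be found in deterministic polynomial time in any $(p,\lambda)$-bijumbled graph with $p>0$, minimum degree at least $\delta pn$ and $\lambda\le\eps p^{1+1/(\ell-2)}n$.
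\end{corollary}

For $\ell=3$ this is the main theorem of~\cite{HKMP} without the logarithm. For girth $4$, Theorem~\ref{thm:main} requires only $\lambda\le\eps p^{4/3}n$ and $p\ge n^{-1/2}/\eps$. If $\lambda=O(\sqrt d)$, it gives all $2$-factors of girth at least $\ell$ once $d\ge Cn^{2/\ell}$, whereas the earlier results need $d\ge Cn^{2/3}$.

Both bounds on $\Lambda$ in~\eqref{eq:hyp} are best possible, in the whole range of the parameters. Recall that $\lambda=\Omega(\sqrt d)$ whenever $p\le1/2$, by~\eqref{eq:jumbled} applied to a vertex and its neighbourhood.

\begin{proposition}\label{prop:lower}
For every $\ell\ge3$ there is $c>0$ such that the following holds for large $n$. If $\log^2n\le d\le n$, $\sqrt d/c\le\lambda\le d$ and $\Lambda_\ell\le c$, then some $(d/n,\lambda)$-bijumbled graph on $n$ vertices with minimum degree at least $d/4$ has a vertex that lies in no copy of $C_\ell$.
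\end{proposition}

\subsection{Proof method}
As in~\cite{HKMP}, we use absorption with Montgomery's templates~\cite{Mon}. The main task is to find $C_\ell$-factors. The absorbers of~\cite{HKMP,Mor,Nen} are built from vertices with several common neighbours, but our graphs may be $C_4$-free. We use \emph{ladders} instead. These are sequences of paths in which any two consecutive paths form an $\ell$-cycle. For $\ell=3$ they are the chains of Krivelevich~\cite{Kri} and Nenadov~\cite{Nen}, and related structures were used by Truji\'c~\cite{Tru} in random graphs. The key point is that the two halves of a random $\ell$-cycle are almost independent. It follows that almost all pairs of half-cycles are joined by ladders of logarithmic length.

Absorbers of this size can take in only $n/\operatorname{polylog}n$ vertices. To leave so few uncovered we round a fractional factor, as was done for cliques in~\cite{HKP,Mor}. If no suitable fractional factor exists, linear programming duality identifies a set of vertices that should be covered first.

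For even $\ell$ this plan can fail when many pairs of vertices have large codegree. In that case we find absorbers of constant size, and a greedy packing suffices. Such a division into light and heavy pairs is familiar from Tur\'an problems; see e.g.~\cite{CL}. We do not use the main results of~\cite{Mor} or~\cite{Nen}.

\section{Proof of Theorem~\ref{thm:main}}

Call a cycle length \emph{admissible} if it is odd and at least $g$, or even and at least $h$. From now on, ``we can find'' means that a deterministic polynomial time algorithm does so. Theorem~\ref{thm:main} reduces to two special cases.

\begin{theorem}\label{thm:short}
For all $\delta,g,h$ and every admissible $\ell$ there is $\eps>0$ such that, if $G$ is as in Theorem~\ref{thm:main} and $\ell\mid n$, then we can find a $C_\ell$-factor in $G$.
\end{theorem}

\begin{theorem}\label{thm:long}
For all $\delta,g,h$ there are $L$ and $\eps>0$ such that, if $G$ is as in Theorem~\ref{thm:main}, then we can find in $G$ any given $2$-factor whose cycles are all longer than $L$.
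\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$ from Theorem~\ref{thm:long} for $\delta/16$. If the cycles of $F$ longer than $L$ cover at least $n/2$ vertices, let $F^*$ be their union and put $r=8$. Otherwise the cycles of some length $\ell\le L$ cover at least $n/(2L)$ vertices; let $F^*$ be their union and put $r=8L$. In both cases $v(F^*)\ge4n/r$.

By Fact~\ref{fact:basic}(vi) below we can find a set $R$ of at most $2n/r$ vertices in which every vertex has at least $\delta d/(2r)$ neighbours. Embed the cycles of $F-F^*$ one by one outside $R$, using Corollary~\ref{cor:cycle}. There are always $2n/r$ vertices to spare. The set $U\supseteq R$ of unused vertices has size $v(F^*)$. The graph $G[U]$ is $(p,\lambda)$-bijumbled and has minimum degree at least $\delta p|U|/(2r)$, and its values of $\Lambda_g$ and $\Lambda_h$ are within a constant factor of those of $G$. So Theorem~\ref{thm:short} or~\ref{thm:long} finds $F^*$ in $G[U]$.
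\end{proof}

\subsection{Structure of the paper}
Section~\ref{sec:aux} contains the basic tools. Theorem~\ref{thm:short} is derived in Section~\ref{sec:short} from two propositions, which are proved in Section~\ref{sec:props}. Theorem~\ref{thm:long} and Proposition~\ref{prop:lower} are proved in Sections~\ref{sec:long} and~\ref{sec:lower}.

In Sections~\ref{sec:aux}--\ref{sec:long} the graph $G=(V,E)$ is as in Theorem~\ref{thm:main}, and $K=d/\lambda$. A \emph{constant} does not depend on $G$ or $\eps$, and $\eps$ is chosen after all constants. The symbols $O$ and $\Omega$ hide constants, and $o(1)$ tends to $0$ with $\eps$, uniformly in $G$. From~\eqref{eq:hyp} and $K\le2d\le 2n$ we get
\begin{equation}\label{eq:par}
K\to\infty,\qquad n\to\infty,\qquad n/K^{g-2}\le\eps d,\qquad d\ge n^{1/g}.
\end{equation}
Moreover $\Lambda_\ell\ge1/\eps$ for every admissible $\ell$, since $\Lambda_\ell$ equals $dK^{\ell-2}/n$ for odd $\ell$ and $d^2K^{\ell-4}/n$ for even $\ell$. Walks and paths are sequences of vertices, and their length is their number of edges.

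\section{Auxiliary results}\label{sec:aux}

\subsection{Simple statements about bijumbled graphs}
A nonempty set $U$ is a \emph{$\beta$-host for $X$} if every vertex of $U\cup X$ has at least $\beta d$ neighbours in $U$. We omit $X$ if it is empty, and we omit $\beta$ if it is some constant in $(0,1]$. Deleting $O(\log n)$ vertices from a host for $X$ leaves a host for $X$. Let $N_\zeta(B)$ be the set of vertices with at least $\zeta d$ neighbours in $B$, and let $N_\zeta^j$ be the $j$th iterate of $N_\zeta$.

\begin{fact}\label{fact:basic}
Let $\beta>0$ and $r\in\mathbb N$ be constants, and let $\zeta>0$ be arbitrary.
\begin{enumerate}
\item If $|A||B|>n^2/K^2$, then $e(A,B)>0$.
\item If $|B|\le\zeta n/2$, then $|N_\zeta(B)|\le4|B|/(\zeta K)^2$. In particular, every $\beta$-host has more than $\beta n/2$ vertices.
\item If $|U|\ge\beta n$, then all but $O(n/K^2)$ vertices have between $p|U|/2$ and $2p|U|$ neighbours in $U$, and we can find a $\beta/4$-host inside $U$.
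\item If $|B|\le\beta n/4$, we can find a set $\partial B$ of size at most $8|B|/(\beta K)^2$ with $N_\beta(B\cup\partial B)\subseteq B\cup\partial B$. It is empty if $|B|<\beta d$.
\item In any set $U$ we can find a path that misses at most $2n/K$ vertices of $U$.
\item If $U$ is a $\beta$-host for $X$, we can find a partition of $U$ into $r$ sets of size at most $2n/r$, each of which is a $\beta/(2r)$-host for $U\cup X$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) is immediate from~\eqref{eq:jumbled}. For (ii), the set $X=N_\zeta(B)$ satisfies $\zeta d|X|\le e(X,B)\le\zeta d|X|/2+\lambda\sqrt{|X||B|}$, and a $\beta$-host $U$ satisfies $U\subseteq N_\beta(U)$.

For (iii), the set $X$ of vertices with too few neighbours satisfies $p|X||U|/2\le\lambda\sqrt{|X||U|}$, and so does the set of those with too many. Also $G[U]$ has average degree at least $\beta d/2$, so repeatedly deleting vertices of degree below $\beta d/4$ leaves a host.

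For (iv), start with $\partial B=\emptyset$ and add violating vertices one at a time. While $|\partial B|\le|B|$, part (ii) gives $|\partial B|\le8|B|/(\beta K)^2=o(|B|)$. So this bound holds throughout.

For (v), run depth-first search in $G[U]$, as in~\cite{BKS}. At some moment there are equally many finished and unvisited vertices. No edge joins these two sets, and the other vertices form a path. Now apply (i).

For (vi), a random partition works by Chernoff's bound, since $d\ge n^{1/g}$. It is derandomised by applying the method of conditional expectations to the exponential moments in that bound.
\end{proof}

\subsection{Walks and cycles through a given vertex}
Put $n_j=\min\{n,dK^{2j-2}\}$ for $j\ge1$. Let $D$ be a digraph whose arcs are edges of $G$ and whose out-degrees are at most $2d$. Write $w_j(u,B)$ for the number of walks of length $j$ in $D$ from $u$ to $B$. Splitting according to whether the first step enters $N_\zeta^{j-1}(B)$, we get by induction on $j$ that
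\begin{equation}\label{eq:walks}
w_j(u,B)\le j2^{j-1}\zeta d^j\qquad\text{whenever }u\notin N_\zeta^j(B).
\end{equation}

\begin{lemma}\label{lem:walks}
Let $j,m,c$ be positive constants and let $\cW$ be a family of at least $cd^j$ walks of length $j$ in $D$, all starting at $x$.
\begin{enumerate}
\item The walks in $\cW$ have $\Omega(n_j)$ distinct last vertices.
\item Suppose that $d^2K^{2j-4}\ge n/\eps$. Then there are $\Omega(n_j)$ vertices $y$ such that, for every set $T$ of at most $m$ vertices, some $x$-$y$ walk in $\cW$ has no inner vertex in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a small constant $\zeta$ and then a smaller constant $c'$. Let $1\le i\le j$ and $|B|\le c'n_i$. Fact~\ref{fact:basic}(ii) gives $|N_\zeta^{i-1}(B)|\le c'(2/\zeta)^{2i-2}d<\zeta d$. So $N_\zeta^i(B)=\emptyset$, and $w_i(u,B)\le i2^{i-1}\zeta d^i$ for every $u$. This applies to $B=\{v:w_i(u,v)>(2d)^i/(c'n_i)\}$. Hence, after discarding at most $cd^j/2$ walks, every $v_0\dots v_j\in\cW$ satisfies
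\[
w_i(v_0,v_i)=O(d^i/n_i)\quad\text{and}\quad w_i(v_{j-i},v_j)=O(d^i/n_i)\qquad\text{for }1\le i\le j.
\]
Call $y$ popular if at least $cd^j/(4n)$ remaining walks end at $y$. At least $cd^j/4$ of them end at popular vertices, and $O(d^j/n_j)$ end at any one vertex. So there are $\Omega(n_j)$ popular vertices, which proves (i).

For $0<i<j$, the number of remaining walks with $v_i$ and $v_j$ prescribed is $O(d^j/(n_in_{j-i}))$. Under the assumption of (ii) this is $o(d^j/n)$, because $n_in_{j-i}\ge\min\{dn,d^2K^{2j-4}\}$. So every popular vertex is as required.
\end{proof}

\begin{lemma}\label{lem:rooted}
Let $\ell$ be an admissible constant, let $k=\lfloor\ell/2\rfloor$, and let $U$ be a host for $X$.
\begin{enumerate}
\item Every $x\in X$ lies on an $\ell$-cycle whose other vertices are in $U$. If $\ell$ is odd, any two vertices of $X$ are joined by a path of length $\ell$ with inner vertices in $U$.
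\item There is a constant $c>0$ for which we can find a digraph $D$ as above with the following property. The cycle through $x$ can be chosen with its other vertices outside any set $B$ such that $\rho_x(B):=\sum_{j=1}^kw_j(x,B)/d^j\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $U$ into two $\beta$-hosts $U_1,U_2$ for $U\cup X$, where $\beta\le1/2$ is a constant. Define $D$ by giving each vertex of $U\cup X$ exactly $\lceil\beta d\rceil$ out-neighbours in each $U_i$. For $i=1,2$ there are $\Omega(d^k)$ paths $xv_1\dots v_k$ in $D$ with $v_1,\dots,v_k\in U_i$. At most $(2d)^k\rho_x(B)$ of them have some $v_j\in B$, so $\Omega(d^k)$ remain if $c$ is small.

If $\ell$ is even, Lemma~\ref{lem:walks}(ii) gives two of these paths with the same ends and no common inner vertex. If $\ell$ is odd, their last vertices form subsets of $U_1$ and of $U_2$ of size $\Omega(n_k)$. Since $Kn_k/n=\min\{K,\Lambda_\ell\}\to\infty$, an edge joins these subsets and closes a cycle. To join $x$ to $y$, start the paths in $U_2$ at $y$, and discard the $O(d^{k-1})$ paths that contain both $x$ and $y$.
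\end{proof}

These cycles and paths have constant size, so we can find them by exhaustive search.

\begin{corollary}\label{cor:cycle}
Let $c>0$ be a constant and let $l$ be any admissible length. We can find a copy of $C_l$ in any set $Y$ of at least $l+cn$ vertices.
\end{corollary}

\begin{proof}
By Fact~\ref{fact:basic}(iii) we can find a host $U\subseteq Y$ with $|U|\le cn/2$. If $l\le g$, apply Lemma~\ref{lem:rooted}. Otherwise note that $U$ is a host for all but $o(n)$ vertices of $Y\setminus U$. Find a path on $l-g+1$ of these vertices by Fact~\ref{fact:basic}(v), and join its ends by a path of length $g$ through $U$.
\end{proof}

\subsection{A connecting lemma}
A \emph{task} consists of a set of vertices, its \emph{roots}, and a family of vertex sets, its \emph{solutions}. The next lemma extends the two-phase connecting argument of~\cite{HKMP} to $g$ phases. The numbers $r,s,\Delta$ may depend on $n$.

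\begin{lemma}\label{lem:connect}
For all constants $\alpha,\beta>0$ there are constants $\beta',\gamma>0$ with the following property. Let $W$ be a $\beta$-host for a set $X$ disjoint from $W$. Consider $r$ tasks with roots in $X$, no vertex being a root of more than $\Delta$ of them. Suppose that for each task we can find a solution of size at most $s$ in any $\beta'$-host $U\subseteq W$ for its roots with $|W\setminus U|\le\alpha n$. If $rs(\Delta s)^g\le\gamma n$, then we can find pairwise disjoint solutions to all the tasks in $W$.
\end{lemma}

\begin{proof}
For a suitable $\beta'$, Fact~\ref{fact:basic}(vi) gives disjoint $2\beta'$-hosts $R_1,\dots,R_g\subseteq W$ for $W\cup X$ of total size at most $\alpha n/2$. Put $\gamma=\min\{\alpha,\beta'\}/4$. We run $g$ phases, and write $r_i$ for the number of unsolved tasks at the start of phase $i$.

At any moment of phase $i$, let $B$ be the set of used vertices of $R_i$, and take $\partial B$ from Fact~\ref{fact:basic}(iv) with $\beta'$. Let $U$ be the set of unused vertices of $W$ outside $\partial B\cup R_{i+1}\cup\dots\cup R_g$. Then $|W\setminus U|\le\alpha n$, and every vertex of $U\cup(X\setminus\partial B)$ has at least $\beta'd$ neighbours in $R_i\cap U$. If some unsolved task has no root in $\partial B$, solve it in $U$ and repeat. Otherwise end the phase.

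The set $R_i$ is untouched before phase $i$, so $|B|\le sr_i$. Hence $r_{i+1}\le\Delta|\partial B|=O(\Delta sr_i/K^2)$. By~\eqref{eq:par} we get $sr_g=O(n/K^{2g-2})<\beta'd$. So $\partial B$ is empty throughout phase $g$, and all tasks get solved.
\end{proof}

\subsection{An explicit template}
Templates were introduced by Montgomery~\cite{Mon}. We use the following explicit version.

\begin{lemma}[{\cite[Section~3.4]{HKMP}}]\label{lem:template}
There is an absolute constant $\Delta_0$ such that for every large $t$ we can find a bipartite graph of maximum degree at most $\Delta_0$ with the following properties. Its parts are $I$ and $Z\mathbin{\dot\cup}J$, where $|I|=3t$ and $|Z|=|J|=2t$, and deleting any $t$ vertices of $Z$ leaves a graph with a perfect matching.
\end{lemma}

\section{Proof of Theorem~\ref{thm:short}}\label{sec:short}

Fix an admissible $\ell$, and put $k=\lfloor\ell/2\rfloor$ and $m=3g\ell^{g+1}$. A \emph{factor} of a set $S$ is a $C_\ell$-factor of $G[S]$. A \emph{switcher} for two vertices $x,y\notin S$ is a set $S$ such that $S\cup\{x\}$ and $S\cup\{y\}$ both have factors. An \emph{absorber} for an $\ell$-set $X$ is a set $S$ disjoint from $X$ such that $S$ and $S\cup X$ both have factors. These objects will always be found together with their factors.

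Let $G^*$ be the subgraph induced by the vertices of degree at most $2d$. It has $n-o(n)$ vertices. Put $M=\eps^{-1/2}$. A walk $xay$ in $G^*$ is \emph{heavy} if $|N_{G^*}(x)\cap N_{G^*}(y)|>M$, and \emph{light} otherwise. For a small $\eta>0$ we distinguish two cases.
\begin{itemize}[leftmargin=*]
\item In the \emph{heavy case}, $\ell$ is even and there are more than $\eta d^2n$ heavy walks. Put $\alpha=\eta/50$.
\item Otherwise we are in the \emph{light case}. Put $\alpha=1/4$.
\end{itemize}
In the light case no constant depends on $\eta$, and $o(1)$ denotes a quantity that tends to $0$ as $\eps$ and $\eta$ both do. That case therefore determines a suitable $\eta$, which is then a constant in the heavy case.

A family $\cP$ of paths in $G^*[U]$ is \emph{switching} if the following holds. Whenever $P_1,\dots,P_r\in\cP$ lie in a set $T$, where $r,|T|\le m$, there are disjoint sets $S_1,\dots,S_r\subseteq U\setminus T$ such that $S_i$, possibly together with the inner vertices of $P_i$, is a switcher for the ends of $P_i$.

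A \emph{ladder} is a sequence of disjoint paths $Q_0,\dots,Q_t$, its \emph{rungs}, such that each concatenation $Q_{i-1}Q_i$ lists the vertices of an $\ell$-cycle in order. Any even number of consecutive rungs has a factor.

\begin{proposition}\label{prop:switch}
If $|U|\ge(1-\alpha)n$, then for some $j\in\{2,k\}$ there is a switching family of $\Omega(nd^j)$ paths of length $j$ in $G^*[U]$. In the heavy case each $S_i$ has $\ell-1$ vertices. In the light case each $S_i$ consists of a $k$-vertex path and the inner rungs of two ladders, each with $O(\log n)$ rungs, that join it to subpaths of $P_i$.
\end{proposition}

\begin{proposition}\label{prop:almost}
In the light case, for any constant $b$ and any host $U$, we can find disjoint $\ell$-cycles in $U$ that cover all but $n/\log^bn$ vertices of $U$.
\end{proposition}

We first turn Proposition~\ref{prop:switch} into absorbers for arbitrary $\ell$-sets. The way switchers are combined is standard; see~\cite{LM}.

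\begin{lemma}\label{lem:absorber}
Let $U$ be a host for an $\ell$-set $X$ disjoint from $U$, with $|U|\ge(1-\alpha/2)n$. Then we can find an absorber for $X$ in $U$. It has size $O(1)$ in the heavy case and $O(\log n)$ in the light case.
\end{lemma}

\begin{proof}
Write $X=\{x_1,\dots,x_\ell\}$ and take a cycle $y_1\dots y_\ell$ in $U$. This cycle, together with disjoint switchers for the pairs $x_i,y_i$, is an absorber. So it suffices to find a switcher of the stated size for $x,y\notin U$ inside any $\beta$-host $U$ for $\{x,y\}$, where $|U|\ge(1-\alpha)n$ and $\beta$ is a constant.

\emph{A well connected set.} Take $\cP$ from Proposition~\ref{prop:switch}, and add the reversal of each of its paths. The matrix $B$ that counts the members of $\cP$ with given ends is symmetric and nonnegative. The Blakley--Roy inequality~\cite{BR} states that $\mathbf1^{\mathsf T}B^g\mathbf1/n\ge(\mathbf1^{\mathsf T}B\mathbf1/n)^g$ for such matrices. So $\Omega(nd^{jg})$ walks are concatenations of $g$ members of $\cP$. Only $O(nd^{jg-1})$ of them repeat a vertex. Call the others \emph{routes}. At most $(2d)^{jg}$ routes start at any vertex, so there are $\Omega(n)$ vertices $z$ at which $\Omega(d^{jg})$ routes start.

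By~\eqref{eq:par}, Lemma~\ref{lem:walks}(ii) applies to the routes from such a $z$, and $n_{jg}=n$. Thus $z$ is \emph{linked} to $\Omega(n)$ vertices $u$, meaning that no set of $m$ vertices meets the interior of every $z$-$u$ route. By convexity there are $m+1$ vertices, the \emph{hubs}, that are all linked to every vertex of one set $S\subseteq U$ of size $\Omega(n)$. By passing through an unused hub, we can join any two vertices of $S$ by a path made of $2g$ members of $\cP$ whose interior avoids any given $m-2g\ell$ vertices.

\emph{Reaching $S$.} Choose a constant $c\le\beta/2$ and a $c$-host $U_0\subseteq S$ with $|U_0|\ge2cn$. Put $U_{i+1}=U\cap N_c(U_i)$ for $0\le i\le g-2$. These sets increase, and $U_i$ is a $c$-host for $U_{i+1}$. We have $|U\setminus U_1|=O(n/K^2)$ and $U\setminus U_{i+1}\subseteq N_{\beta/2}(U\setminus U_i)$. So $|U\setminus U_{g-2}|=O(n/K^{2g-4})=o(d)$ by Fact~\ref{fact:basic}(ii). Hence $U_{g-1}=U$, which is a host for $\{x,y\}$.

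Call $(x,y)$ a pair of level $g$. For each pair $(u,u')$ of level $i\ge1$, Lemma~\ref{lem:rooted} gives cycles $uu_1\dots u_{\ell-1}$ and $u'u'_1\dots u'_{\ell-1}$ whose other vertices are new and lie in $U_{i-1}$. Call each $(u_a,u'_a)$ a pair of level $i-1$. This uses at most $2\ell^g$ vertices and creates fewer than $\ell^g$ pairs of level $0$, all in $S$. Join each pair of level $0$ by a path made of $2g$ members of $\cP$, again with new inner vertices. The set $T$ of all vertices used has size at most $m$. So the members of $\cP$ that we used have disjoint sets $S_i$ as in the definition of a switching family.

\emph{The switcher.} Disjoint switchers for the consecutive pairs of a sequence $z_0,\dots,z_r$, together with $z_1,\dots,z_{r-1}$, form a switcher for $z_0,z_r$. This gives disjoint switchers for the pairs of level $0$. Next, switchers for the pairs $(u_a,u'_a)$, together with all the vertices $u_a$ and $u'_a$, form a switcher for $(u,u')$. Indeed, to cover $u$ we take the cycle $uu_1\dots u_{\ell-1}$ and cover each $u'_a$ with its switcher, and symmetrically for $u'$. By induction on the level we obtain a switcher for $x,y$.

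In the heavy case it has constant size, and exhaustive search finds it. In the light case it consists of $O(1)$ vertices and of $O(1)$ ladders with $s=O(\log n)$ vertices in total. We try all choices for the $O(1)$ vertices and find the ladders by colour-coding. By~\cite{AYZ} one can construct $2^{O(s)}\log n$ colourings of $V$ with $s$ colours such that every $s$-set is rainbow in one of them. For each colouring, dynamic programming over the last rung and the set of colours used finds ladders with jointly rainbow interiors, if there are any. This takes time $2^{O(s)}n^{O(1)}=n^{O(1)}$.
\end{proof}

In the light case we also need a small reservoir.

\begin{lemma}\label{lem:reservoir}
Let $W$ be a host for $V$ and let $q=\log^{-b}n$ for a constant $b\ge1$. We can find $R\subseteq W$ with $|R|=O(qn)$ and the following property. For any $X\subseteq V\setminus R$ with $|X|\le q^{2g\ell}n$, we can find disjoint $\ell$-cycles, one through each $x\in X$, whose other vertices lie in $R$.
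\end{lemma}

\begin{proof}
Split $W$ into hosts $W_1,\dots,W_g$ for $V$. Fix $i$, and take $c$ and $\rho_x$ from Lemma~\ref{lem:rooted}(ii) for $W_i$. For $x\in V$ consider the $(\ell-1)$-sets $Q\subseteq W_i$ that form an $\ell$-cycle with $x$. If $y\colon V\to[0,\infty)$ sums to at least $1$ on each $Q$, then $\{u:y(u)\ge1/\ell\}$ meets every $Q$. Hence $\sum_uy(u)\rho_x(u)\ge c/\ell$. By linear programming duality we can find weights $f_x(Q)\ge0$ with sum $c/\ell$ such that
\begin{equation}\label{eq:load}
\sum_{Q\ni u}f_x(Q)\le\rho_x(u)=O(1/d)\qquad\text{for every vertex }u.
\end{equation}

Let $S$ contain each vertex of $W_i$ independently with probability $q$, and put $Y_x=\sum_{Q\subseteq S}f_x(Q)$. Then $Y_x$ has mean $a=cq^{\ell-1}/\ell$, and variance $O(1/d)$ by~\eqref{eq:load}. Given a nonempty set $V_0$, apply the method of conditional expectations to
\[
\frac{|S|}{qn}+\frac d{|V_0|}\sum_{x\in V_0}(Y_x-a)^2 .
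\]
This finds $S$ of size $O(qn)$ such that $Y_x\ge a/2$ for all but $O(|V_0|/(a^2d))\le|V_0|/\sqrt d$ vertices $x\in V_0$. Start with $V_0=V$ and repeat with the exceptional vertices. After $2g+1$ rounds none is left. Let $R_i$ be the union of the sets found, and put $R=R_1\cup\dots\cup R_g$.

We cover $X$ in $g$ phases. Let $X_i$ be the set of uncovered vertices at the start of phase $i$. In this phase, greedily take disjoint cycles with one vertex in $X_i$ and the others in $R_i$, for as long as possible. Let $B$ be the used part of $R_i$, so $|B|\le\ell|X_i|$. If $x\in X_{i+1}$, then $B$ meets every $Q\subseteq R_i$, and so $\rho_x(B)\ge a/2$ by~\eqref{eq:load}. Put $\zeta=q^\ell=o(a)$. By~\eqref{eq:walks},
\[
X_{i+1}\subseteq N_\zeta(B)\cup\dots\cup N_\zeta^k(B).
\]
In particular $X_{i+1}=\emptyset$ if $\ell|X_i|<\zeta d$. If $K\le\zeta^{-2}$, this holds for $i=1$, because $d\ge\zeta^{2g-4}n$ by~\eqref{eq:par}. Otherwise Fact~\ref{fact:basic}(ii) gives $|X_{i+1}|=O(|X_i|/K)$. Then $|X_g|=O(\zeta^{2g}n/K^{g-1})=o(\zeta d)$, and it holds for $i=g$.
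\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Partition $V$ into hosts $V_1,V_2,W$ for $V$ with $|V_1|,|V_2|\le\alpha n/8$. We choose a set $R\subseteq V_1$ and a multiple $t\ge|R|$ of $\ell$. In the light case take $R$ from Lemma~\ref{lem:reservoir} with $q=\log^{-g-2}n$, and let $t=\Theta(qn)$. In the heavy case let $t=\ell\lfloor\tau n\rfloor$ for a small constant $\tau$, and let $R$ be a host for $V$ given by Fact~\ref{fact:basic}(vi).

We combine absorbers along a template, as in~\cite{NP}. Identify the sets $Z$ and $J$ of Lemma~\ref{lem:template} with disjoint subsets of $V_1$ such that $R\subseteq Z$. Choose disjoint $(\ell-1)$-sets $Y_i\subseteq V_1\setminus(Z\cup J)$ for $i\in I$, and split $Z$ into $2t/\ell$ \emph{groups} of size $\ell$. By Lemmas~\ref{lem:absorber} and~\ref{lem:connect}, the latter applied with $\alpha/4$, we can find disjoint absorbers in $W$ for all groups and for all sets $Y_i\cup\{z\}$ with $iz$ an edge of the template. Indeed, there are $O(t)$ tasks and $\Delta\le\Delta_0+1$, so the choice of $t$ ensures $rs(\Delta s)^g\le\gamma n$. Let $A$ be the union of $Z$, $J$, the sets $Y_i$ and the absorbers. Note that $\ell$ divides $|A|$.

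We can find a factor of $A\setminus Z'$ for any $Z'\subseteq Z$ such that $|Z'|\le t/\ell$ and $\ell$ divides $|Z'|$. To see this, choose $(t-|Z'|)/\ell$ groups that avoid $Z'$. Delete them and $Z'$ from the template, and find a perfect matching in the rest. Cover the chosen groups, and the sets $Y_i\cup\{z\}$ given by the matching, with their absorbers. All other absorbers use their own factors.

The set $V\setminus A$ contains $V_2$ and is therefore a host. Cover it with disjoint $\ell$-cycles up to a remainder $X$, and then cover $X$ with disjoint cycles whose other vertices lie in $R$. In the light case this is done by Proposition~\ref{prop:almost} and Lemma~\ref{lem:reservoir}, with $|X|\le q^{2g\ell}n$. In the heavy case Corollary~\ref{cor:cycle} gives $|X|\le cn$ for a constant $c$ as small as we wish, and Lemmas~\ref{lem:rooted} and~\ref{lem:connect} cover $X$. In both cases the uncovered vertices now form a set $A\setminus Z'$ with $Z'\subseteq Z$ and $|Z'|\le t/\ell$. Since $\ell$ divides $n$ and $|A|$, it divides $|Z'|$. So we can complete the factor.
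\end{proof}

\section{Proofs of Propositions~\ref{prop:switch} and~\ref{prop:almost}}\label{sec:props}

\subsection{The heavy case}

\begin{proof}[Proof of Proposition~\ref{prop:switch} in the heavy case]
Put $H=G^*[U]$ and $c(x,y)=|N_H(x)\cap N_H(y)|$. At most $12\alpha d^2n$ walks of length two in $G^*$ are not in $H$. A pair that loses at least half of its common neighbours keeps at most as many walks as it loses. So $H$ has at least $(\eta-24\alpha)d^2n-2dn\ge\eta d^2n/2$ paths $xay$ with $c(x,y)>M/2$.

Call $x$ and $y$ \emph{twins} if, for every set $B$ of at most $m\ell$ vertices, $H-B-x-y$ contains a path on $\ell-1$ vertices whose ends are both adjacent to $x$ and to $y$. Such a path is a switcher for $x,y$. Choosing these paths greedily shows that the paths $xay$ between twins form a switching family. It remains to show that it is large. Fix $x$, and let $Y$ be the set of $y\ne x$ with $c(x,y)>M/2$ that are not twins of $x$. It suffices to prove that $\sum_{y\in Y}c(x,y)=o(d^2)$.

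For $y\in Y$ let $B_y$ be a set witnessing that $x,y$ are not twins, and put $A_y=(N_H(x)\cap N_H(y))\setminus B_y$. Then $|A_y|\ge c(x,y)/2\ge M/4$. Call a pair in $N_H(x)$ \emph{thick} if it lies in more than $2m\ell$ of the sets $A_y$. Suppose that some $A_y$ contains a path $a_1\dots a_k$ of thick pairs. Between consecutive vertices $a_i,a_{i+1}$ we can greedily insert distinct common neighbours from $Y\setminus(B_y\cup\{y,a_1,\dots,a_k\})$. The resulting path on $2k-1=\ell-1$ vertices contradicts the choice of $B_y$.

So $A_y$ contains at most $k|A_y|$ thick pairs, and hence at least $|A_y|^2/4$ other pairs. Therefore $\sum_y|A_y|^2/4\le2m\ell(2d)^2$, which gives $\sum_yc(x,y)=O(d^2/M)=o(d^2)$.
\end{proof}

\subsection{Counting closed walks}
For the rest of this section we are in the light case. Then $\ell\ne4$. Indeed, $G^*$ has at least $(1-o(1))d^2n$ walks of length two by convexity. If $\ell=4$, at most $Mn^2\le\sqrt\eps\, d^2n$ of them are light.

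We first pass from~\eqref{eq:jumbled} to a spectral bound, an idea taken from~\cite{ACHKRS}. The factorisation form of Grothendieck's inequality~\cite[Section~2]{Pis} says the following. If a real matrix $B$ satisfies $|x^{\mathsf T}By|\le c$ for all $\pm1$-vectors $x,y$, then there are probability vectors $a,a'$ such that
\[
|x^{\mathsf T}By|\le2c\Bigl(\sum_va_vx_v^2\Bigr)^{1/2}\Bigl(\sum_va'_vy_v^2\Bigr)^{1/2}\qquad\text{for all real }x,y.
\]
Let $B$ be the adjacency matrix of $G$ with $p$ subtracted from every entry. By~\eqref{eq:jumbled} we may take $c=4\lambda n$. Given a constant $\xi>0$, let $V'$ consist of the vertices of $G^*$ with $a_v+a'_v\le4/(\xi n)$. Then $|V\setminus V'|\le\xi n$, and the restriction of $B$ to $V'\times V'$ has operator norm at most $32\lambda/\xi$. A \emph{block} is a subset of $V'$ of size $N=\lceil\xi n\rceil$.

Fix blocks $V_1,\dots,V_\ell$, not necessarily distinct, with indices modulo $\ell$. We consider closed walks $v_1\dots v_\ell$ with $v_i\in V_i$. An \emph{arc} is an interval of positions, or the subwalk on those positions. Let $P=v_1\dots v_k$ and $Q=v_{k+1}\dots v_\ell$. We use two measures.
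\begin{itemize}[leftmargin=*]
\item The measure $\pi$ gives weight $N^{-1}(pN)^{-j}$ to each walk of length $j$ along the blocks of a given arc.
\item The measure $\mu$ gives weight $(pN)^{-\ell}$ to each closed walk. For even $\ell$ it is restricted to the closed walks that are \emph{light at $i$} for all $i$, meaning that $v_{i-1}v_iv_{i+1}$ is light.
\end{itemize}

\begin{lemma}\label{lem:mix}
The measure $\mu$, and the measure $\pi$ on any arc, have total mass $1+o(1)$. Moreover, the following hold uniformly in the blocks and in $\cA$, $\cB$ and $\Phi$.
\begin{enumerate}
\item $\mu(P\in\cA,\ Q\in\cB)=\pi(\cA)\pi(\cB)+o(1)$ for all families $\cA,\cB$ of walks on these two arcs.
\item Let $b$ be a constant and let $\Phi$ assign to each walk a set of at most $\log^bn$ vertices. If $S$ is an arc with at most $\ell-k$ vertices and $i$ is a position outside it, then $\mu(v_i\in\Phi(S))=o(1)$.
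\end{enumerate}
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Let $W_i$ be the adjacency matrix between $V_i$ and $V_{i+1}$, divided by $pN$. Let $\Pi$ be the $N\times N$ matrix with all entries $1/N$, and put $E_i=W_i-\Pi$. Then $\|E_i\|=O(1/K)$. Since degrees in $G^*$ are at most $2d$, the row and column sums of $W_i$ are $O(1)$, and $\|E_i\|_F^2=O(n/d)$.

Expand a product $W^{(j)}$ of $j$ consecutive matrices $W_i=\Pi+E_i$. This shows that $\|W^{(j)}-\Pi\|=O(1/K)$, so $\pi$ has mass $1+o(1)$. Every term containing $\Pi$ has rank at most one, so its two norms agree. Using $\|XY\|_F\le\|X\|_F\|Y\|$ for the remaining term, we get
\begin{equation}\label{eq:frob}
\|W^{(j)}\|_F^2=O\bigl(1+n/(dK^{2j-2})\bigr)=O(n/n_j).
\end{equation}

\emph{Preparation for even $\ell$.} Here $k\ge3$. Write $W_{i-1}W_i=L_i+H_i$, where $L_i$ counts the light walks and $H_i$ the heavy ones. Entrywise domination gives $\|L_i\|=O(1)$. The entries of $L_i$ are at most $M/(pN)^2$ and sum to $O(N)$, so
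\begin{equation}\label{eq:L}
\|L_i\|_F^2=O(Mn/d^2)=O(M\eps K^{2k-4})=o(K^{2k-4}).
\end{equation}
The row and column sums of $H_i$ are $O(1)$, and their average is $O(\eta)$. So $\|H_i\Pi\|$ and $\|\Pi H_i\|$ are $O(\sqrt\eta)$. Hence $L_i\Pi$ and $\Pi L_i$ are within $o(1)$ of $\Pi$ in operator norm.

Consider an arc of length $k$ with inner position $i$. Let $Y$ be the product of its $k$ matrices, with $W_{i-1}W_i$ replaced by $L_i$. Expand the other $k-2\ge1$ factors. The term without $\Pi$ has Frobenius norm $o(1)$ by~\eqref{eq:L}. The terms containing both $\Pi$ and some $E_a$ have Frobenius norm $O(1/K)$. The last term is $L_i\Pi$, $\Pi L_i$ or $\Pi L_i\Pi$. Thus
\begin{equation}\label{eq:Y}
\|Y-\Pi\|_F=o(1).
\end{equation}

Define $\mu_i$ like $\mu$, but require lightness only at $i$ and $i+k$. Cut the cycle at $a$ and $a+k$, where $a\not\equiv i\pmod k$. Each of the two arcs has one of $i,i+k$ as an inner position. Let $Y'$ and $Y$ be their matrices as above, and let $\cA$ be a family of walks on the first arc. Let $X$ be the part of $Y'$ contributed by $\cA$. Then $0\le X\le Y'$ entrywise, so $\|X\|_F=O(1)$. By~\eqref{eq:Y},
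\begin{equation}\label{eq:arc}
\mu_i(\text{the first arc is in }\cA)=\tr(XY)=\tr(X\Pi)+o(1)=\pi(\cA)+o(1).
\end{equation}
The last step uses that the walks which are heavy at a given position have $\pi$-measure $O(\eta)$. Since $k\ge3$, for any position $i'$ we can choose $a\not\equiv i,i'\pmod k$. Then~\eqref{eq:arc} shows that $\mu_i(\text{heavy at }i')=o(1)$. So $\mu_i$ and $\mu$ differ by $o(1)$ on every event.

\emph{Proof of \textup{(i)}.} For even $\ell$ we may replace $\mu$ by $\mu_2$, and delete from $\cA$ and $\cB$ the walks that are heavy at $2$ and at $k+2$, respectively. Let $X$ and $Y$ be the matrices that count the walks of $\cA$ and $\cB$ with given ends, with a factor $1/(pN)$ for each edge. (If $k=1$, then $X$ is diagonal.) Both have operator norm $O(1)$, and the measure in question is $\tr(W_\ell XW_kY)$.

Replacing $W_k$ by $\Pi$ changes this trace by at most $\|W_\ell X\|_F\|E_k\|\|Y\|_F$. For odd $\ell$ this is $O(n/(Kn_k))=o(1)$ by~\eqref{eq:frob}. For even $\ell$ we have $\|W_\ell X\|_F=O(1)$ by~\eqref{eq:Y}. Also $Y$ is dominated by the product of $L_{k+2}$ and $k-3$ matrices $W_i$, so $\|Y\|_F=O(1+\|L_{k+2}\|_FK^{3-k})=o(K)$. Again the change is $o(1)$. Finally, $X\Pi Y$ has rank at most one and norm $O(1)$. Hence
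\[
\tr(W_\ell X\Pi Y)=\tr(\Pi X\Pi Y)+O(1/K)=\pi(\cA)\pi(\cB)+o(1).
\]
This proves (i), and shows that $\mu$ has mass $1+o(1)$.

\emph{Proof of \textup{(ii)}.} An arc of length $k$ lies in a family $\cA$ with $\mu$-measure $\pi(\cA)+o(1)$. For even $\ell$ this follows from~\eqref{eq:arc}. For odd $\ell$ it follows from (i) after rotating the indices, since $Q$ has length $k$. By extending shorter arcs we get the upper bound $O(\pi(\cA))+o(1)$ for every length $j\le k$.

Call an arc of length $j\in[k]$ with ends $u,v$ \emph{crowded} if $W^{(j)}(u,v)>(\log n)/n_j$. By~\eqref{eq:frob}, the crowded walks on an arc have $\pi$-measure at most $n_j\|W^{(j)}\|_F^2/(N\log n)=o(1)$. So we may ignore the closed walks with a crowded arc.

Extend $S$ to have exactly $\ell-k$ vertices, still avoiding $i$. The position $i$ splits the rest of the cycle into arcs of lengths $j$ and $k+1-j$, for some $j\in[k]$. Summing over $S$ and over $v_i\in\Phi(S)$, we bound the remaining measure by
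\[
O\Bigl(\frac{n\log^{b+2}n}{n_jn_{k+1-j}}\Bigr),\qquad\text{where}\quad n_jn_{k+1-j}\ge\min\{dn,d^2K^{2k-2}\}.
\]
It remains to check that $d^2K^{2k-2}\ge n^{1+\Omega(1)}$. This is clear if $d\ge n^{2/3}$. Otherwise $K\ge n^{1/(3g)}$ by~\eqref{eq:par}, and $\lambda=\Omega(\sqrt d)$. This suffices, as $d^2K^{2k-2}/n$ equals $\lambda\Lambda_\ell$ for odd $\ell$ and $K^2\Lambda_\ell$ for even $\ell$.
\end{proof}

Taking $S=v_{i'}$ and $\Phi(v)=\{v\}$ shows that the closed walks which are not cycles have $\mu$-measure $o(1)$.

\begin{corollary}\label{cor:avoid}
Let $\gamma,b>0$ be constants. Let $A,B$ be disjoint sets of at least $\gamma n$ vertices, and let $\Gamma$ be a set of at most $n\log^bn$ pairs of vertices. Then some $\ell$-cycle has one vertex in $A$, the others in $B$, and no two vertices that form a pair of $\Gamma$.
\end{corollary}

\begin{proof}
Take $\xi=\gamma/3$. Choose blocks $V_1\subseteq A$ and $V_2=\dots=V_\ell\subseteq B$ that avoid the $o(n)$ vertices lying in more than $\log^{b+1}n$ pairs of $\Gamma$. Apply Lemma~\ref{lem:mix}(ii) to arcs with one vertex, with $\Phi(v)=\{v\}\cup\{u:uv\in\Gamma\}$.
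\end{proof}

\subsection{Ladders}
For a block $Z$, consider the following bipartite graph. Its \emph{nodes} on side $1$ are the paths on $k$ vertices in $Z$, and its nodes on side $2$ are the paths on $\ell-k$ vertices in $Z$. (For even $\ell$ these are two copies of one family.) Two nodes are adjacent if their concatenation is a closed walk. Each side has $\pi$-measure $1+o(1)$, since the walks that are not paths have measure $O(1/d)$. Each node has measure at least $n^{-\ell}$.

\begin{lemma}\label{lem:ladder}
For every constant $\zeta\in(0,1/4)$ there is a constant $C$ with the following property. Call a node \emph{poor} if the nodes that it cannot reach in this graph along a ladder with at most $C\log n$ rungs have measure more than $\zeta$. Then the poor nodes have measure less than $\zeta$.
\end{lemma}

\begin{proof}
Suppose not. We delete nodes in rounds, for as long as some poor node $s$ remains. In a round, put $S_0=\{s\}$ and grow sets $S_0\subseteq S_1\subseteq\cdots$ as follows. Each node $u\in S_i$ carries a ladder from $s$ to $u$ with at most $i+1$ rungs, whose vertex set we call $\Phi(u)$. To form $S_{i+1}$, add every undeleted node that is adjacent to some $u\in S_i$ and disjoint from $\Phi(u)$, and extend the ladder of $u$ to it. Stop at the first $i$ with $\pi(S_{i+1})\le(1+\zeta/5)\pi(S_i)$. If $C$ is large, then $i+1\le C\log n$. Call $S_i$ a \emph{ball} and $S_{i+1}\setminus S_i$ its \emph{boundary}, and delete both.

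The boundaries have total measure at most $\zeta/2$. All poor nodes get deleted, so the balls have total measure at least $\zeta/2$. The complement of each ball has measure more than $\zeta$, because its centre is poor. Let $S$ be a single ball of measure at least $\zeta/2$ if there is one. Otherwise let $S$ be a union of balls with measure between $\zeta/2$ and $\zeta$. Let $T$ be the set of nodes that lie neither in $S$ nor in a boundary. Then $\pi(S),\pi(T)\ge\zeta/2$.

Let $s_i$ and $t_i$ be the measures of $S$ and $T$ on side $i$, so that $s_i+t_i\ge2/3$. We claim that $s_1t_2+s_2t_1\ge\zeta/12$. By symmetry assume $s_1\ge1/3$. Then either $t_2\ge\zeta/4$, or else $t_1\ge\zeta/4$ and $s_2\ge1/3$, and the claim follows. By Lemma~\ref{lem:mix}(i), with all blocks equal to $Z$, the edges between $S$ and $T$ have $\mu$-measure at least $\zeta/12-o(1)$.

On the other hand, each such edge has an end $u$ in a ball that was formed while the other end $u'$ was undeleted. As $u'$ is in neither that ball nor its boundary, $u'$ meets $\Phi(u)$. By Lemma~\ref{lem:mix}(ii) these edges have measure $o(1)$, a contradiction.
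\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:switch} in the light case]
Take $\xi=1/(10m)$, disjoint blocks $Z_0,\dots,Z_{3m}\subseteq U$, a small constant $\zeta$, and $C$ from Lemma~\ref{lem:ladder}. Two $k$-vertex paths in $Z_0$ are \emph{$i$-joined} if they are the end rungs of a ladder with an odd number of rungs, at most $C\log n+2$, whose inner rungs lie in $Z_i$.

Fix $i\ge1$ and consider $\mu$ with $V_1=\dots=V_k=Z_0$ and all other blocks equal to $Z_i$. Sample two closed walks $PQ$ and $P'Q'$ independently from $\mu$, normalised to have mass $1$. By Lemma~\ref{lem:mix}(i), the laws of $(P,P')$ and of $(Q,Q')$ are within $o(1)$ of $\pi\times\pi$ in total variation. With probability $1-o(1)$ both walks are cycles and $P,P'$ are disjoint. By Lemma~\ref{lem:ladder}, with probability at least $1-3\zeta$ there is a ladder from $Q$ to $Q'$ in $Z_i$ with an odd number of rungs, at most $C\log n$. So the pairs $(P,P')$ that are not $i$-joined have measure at most $4\zeta$.

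Call $P$ \emph{typical} if, for every $i\in[3m]$, the paths $i$-joined to $P$ have measure at least $2/3$. The other $k$-vertex walks in $Z_0$ have measure at most $50m\zeta$. Let $\cP$ consist of the paths $v_0\dots v_k$ in $Z_0$ for which $P=v_0\dots v_{k-1}$ and $P'=v_1\dots v_k$ are both typical. If $\zeta$ is small enough, then $\pi(\cP)\ge1/2$, and so $|\cP|=\Omega(nd^k)$.

Consider one such path and two indices $i\ne i'$ in $[3m]$. The paths $P^*$ that are $i$-joined to $P$ and $i'$-joined to $P'$ have measure at least $1/4$. So we can choose $P^*$ to avoid any given $O(1)$ vertices. Let $S$ consist of $P^*$ and the inner rungs of the two ladders. Then $S\cup V(P)$ and $S\cup V(P')$ are both vertex sets of ladders with an even number of rungs. Hence $S\cup\{v_1,\dots,v_{k-1}\}$ is a switcher for $v_0,v_k$.

Finally, a set $T$ of at most $m$ vertices misses at least $2m$ of the blocks $Z_1,\dots,Z_{3m}$. Given at most $m$ members of $\cP$ inside $T$, assign two of these blocks to each member, and choose the paths $P^*$ disjoint from each other and from $T$. This shows that $\cP$ is switching.
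\end{proof}

\subsection{Almost perfect packings}
Let $f$ assign nonnegative weights to the $\ell$-subsets of $V$. Write $|f|$ for the total weight. The \emph{load} of a vertex, or of a pair, is the total weight of the sets containing it. We need a deterministic form of the R\"odl nibble for fractional matchings (compare~\cite{Kahn,Gra}), and include a proof.

\begin{lemma}\label{lem:nibble}
Let $\sigma=\log^{-b}n$ for a constant $b\ge1$. If all vertex loads are at most $1$ and all pair loads are at most $\sigma^{2\ell+6}$, then we can find $|f|-O(\sigma n)$ disjoint sets of positive weight.
\end{lemma}

\begin{proof}
We describe one round, assuming that the pair loads are at most $\theta=o(1)$. Select each set $e$ independently with probability $\sigma f(e)$. Let $\mathcal M$ consist of the selected sets that meet no other selected set. Then $\mathbb E|\mathcal M|\ge\sigma(1-\ell\sigma)|f|$. Say that a vertex set $S$ \emph{survives} if it meets no selected set, and let $s(S)\ge1-\sigma|S|$ be the probability of this. Put $f'(e)=(1-\sigma)f(e)/s(e)$ if $e$ survives, and $f'(e)=0$ otherwise. Then $\mathbb E|f'|=(1-\sigma)|f|$ and $f'\le\exp(2\ell\sigma)f$.

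Given that a vertex $v$ survives, its new load $f'(v)$ has mean $a_v\le(1-\sigma)/s(v)\le1$ and variance at most
\[
\sum_{e,e'\ni v}f(e)f(e')\Bigl(\frac{s(e\cup e')s(v)}{s(e)s(e')}-1\Bigr).
\]
The fraction is the product of $(1-\sigma f(e''))^{-1}$ over the sets $e''\not\ni v$ that meet both $e$ and $e'$. If $e\cap e'=\{v\}$, these sets have total weight at most $\ell^2\theta$, so the fraction is $1+O(\theta)$. For the other pairs $e,e'$ the fraction is at most $1/s(e)\le2$, and the sum of $f(e)f(e')$ is at most $\ell\theta$. So the variance is $O(\theta)$.

Let $D$ be the sum of $(f'(v)-a_v)^2$ over the surviving vertices, so that $\mathbb ED=O(\theta n)$. Decrease $f'$ to a weighting $f''$ with vertex loads at most $1$. By the Cauchy--Schwarz inequality this costs at most $\sqrt{nD}\le\sqrt\theta n+D/\sqrt\theta$ in total weight. For any $\kappa\in[0,1]$, apply the method of conditional expectations to $|\mathcal M|+\kappa|f'|-D/\sqrt\theta$. This takes polynomial time, since each conditional expectation is a sum of polynomially many explicit products. We find an outcome with
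\begin{equation}\label{eq:round}
|\mathcal M|+\kappa|f''|\ge\bigl(\sigma(1-\ell\sigma)+(1-\sigma)\kappa\bigr)|f|-O(\sqrt\theta n).
\end{equation}
Keep $\mathcal M$ and continue with $f''$, rounded down to multiples of $n^{-\ell}$. The rounding costs at most $1$.

Run $r=\lceil\sigma^{-1}\log(1/\sigma)\rceil$ rounds, using $\kappa_i=(1-\ell\sigma)(1-(1-\sigma)^{r-i})$ in round $i$. We may take $\theta=\sigma^{2\ell+6}\exp(2\ell\sigma r)=O(\sigma^6)$ throughout. Since $\kappa_{i-1}=\sigma(1-\ell\sigma)+(1-\sigma)\kappa_i$ and $\kappa_r=0$, the inequalities~\eqref{eq:round} telescope. We obtain at least $\kappa_0|f|-O(r\sigma^3n)=|f|-O(\sigma n)$ disjoint sets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
We may assume $b\ge1$. Put $\sigma=\log^{-b-1}n$, $\theta=\sigma^{2\ell+6}$ and $\Delta=\ell^2/\theta$. Partition $U$ into hosts $W,R_1,R_2$ for $U$, and let $\gamma$ be a small constant.

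\emph{Covering a small set.} We claim that any $X\subseteq U$ with $|X|\le\gamma n$ can be covered by disjoint $\ell$-cycles inside $X\cup R_1\cup R_2$. Put $X_1=X\cap R_1$ and $X_2=X\setminus R_1$. By Lemmas~\ref{lem:rooted} and~\ref{lem:connect} we can find an $\ell$-cycle $C_x$ through each $x\in X$ such that the paths $C_x-x$ are disjoint, lie in $R_2$ for $x\in X_1$, and lie in $R_1$ for $x\in X_2$.

Draw an arrow from $x$ to $x'\in X$ if $x'$ lies on $C_x-x$. All arrows go between $X_1$ and $X_2$, and all in-degrees are at most one. So each weak component has at most one vertex of in-degree zero. In each component select the vertices on the same side as that vertex, or on either side if there is none. No arrow joins two selected vertices, and every other vertex receives an arrow from a selected one. So the cycles $C_x$ of the selected vertices are disjoint and cover $X$.

\emph{Blocked sets.} Call $X\subseteq U$ \emph{blocked} if there are a set $B$ of at most $2\ell|X|$ vertices and a set $\Gamma$ of at most $\Delta|X|$ pairs with the following property: every $\ell$-cycle with one vertex in $X$ and the others in $W\setminus(X\cup B)$ has two vertices that form a pair of $\Gamma$. As $\gamma$ is small, Corollary~\ref{cor:avoid} shows that no blocked set has size between $\gamma n$ and $3\gamma n$.

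We maintain a blocked set $X$ with $|X|<\gamma n$, starting with $X=\emptyset$. Cover $X$ as above, and let $Y\supseteq W\setminus X$ be the uncovered part of $U$. By linear programming, look for a weighting of the vertex sets of $\ell$-cycles in $Y$ such that every vertex of $Y$ has load $1$ and every pair has load at most $\theta$. If there is one, Lemma~\ref{lem:nibble} finishes the proof.

Otherwise, by Farkas' lemma, we can find real weights $w$ on $Y$ and nonnegative weights $y$ on pairs such that
\[
\sum_{v\in C}w(v)+\sum_{\{u,v\}\subseteq V(C)}y(uv)\ge0\ \text{ for every $\ell$-cycle $C$ in $Y$},\qquad\sum w+\theta\sum y<0.
\]
For $t>0$ put $A_t=\{w<-t\}$, $B_t=\{w>t/(2\ell)\}$ and $\Gamma_t=\{y>t/\ell^2\}$. The last inequality says that
\[
\int_0^\infty\Bigl(|A_t|-\frac{|B_t|}{2\ell}-\frac{|\Gamma_t|}{\Delta}\Bigr)\,dt>0 .
\]
The integrand has polynomially many jumps, so we can find $t$ with $|B_t|<2\ell|A_t|$ and $|\Gamma_t|<\Delta|A_t|$. An $\ell$-cycle in $Y$ that meets $A_t$ and avoids $B_t$ must contain a pair of $\Gamma_t$. Otherwise its weight would be less than $-t+t/2+t/2=0$.

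It follows that $|A_t|<2\gamma n+2$, by Corollary~\ref{cor:avoid} applied to two halves of $A_t$. The same argument with $\gamma/2$ gives $|A_t|\le2\gamma n$. Moreover $X\cup A_t$ is blocked, as witnessed by $B\cup B_t$ and $\Gamma\cup\Gamma_t$. Here we use that $A_t\cap X=\emptyset$ and $W\setminus X\subseteq Y$. This set has at most $3\gamma n$ vertices, and hence fewer than $\gamma n$. Replace $X$ by $X\cup A_t$, discard the cycles and start again. Since $A_t\ne\emptyset$, this happens at most $n$ times.
\end{proof}

\section{Proof of Theorem~\ref{thm:long}}\label{sec:long}

We follow the plan of~\cite[Section~5]{HKMP}, with a path absorber of the kind used in~\cite{KO,Mon}. Write $g=2k+1$. A \emph{gadget} for a vertex $z$ consists of a $g$-cycle
\[
u\,z\,b_1\dots b_{k-1}\,u'\,a_{k-1}\dots a_1
\]
and disjoint $a_i$-$b_i$ paths $Q_i$ of length $g$ with new inner vertices. Traversing $Q_1,Q_2,\dots$ in alternating directions gives two $u$-$u'$ paths. One starts with $ua_1$ and covers everything but $z$. The other starts with $uzb_1$ and covers everything. (For $g=3$ they are $uu'$ and $uzu'$.)

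\begin{proof}[Proof of Theorem~\ref{thm:long}]
Choose a small constant $\tau$ and then a large constant $L$. Let $l_1,\dots,l_r>L$ be the cycle lengths, so $r\le n/L$. Put $t=\lfloor\tau n\rfloor$. Partition $V$ into hosts $V_1,V_2,V_3$ for $V$, and find a host $R\subseteq V_1$ for $V$ with $|R|\le t$. Identify the sets $Z,J$ of Lemma~\ref{lem:template} with disjoint subsets of $V_1$ such that $R\subseteq Z$. Partition $I$ into nonempty sets $I_1,\dots,I_r$ with $|I_i|\le6\tau l_i$.

For each edge $az$ of the template, where $a\in I$, we build a gadget for $z$. For each $i$ we join all gadgets with $a\in I_i$ end to end by paths of length $g$. Apart from the vertices $z$, all these objects are to be disjoint. As $\tau$ is small, Lemmas~\ref{lem:rooted} and~\ref{lem:connect} find first the $g$-cycles in $V_2$ and then all the paths in $V_3$. Let $A$ consist of $Z\cup J$ and all vertices used.

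For any $Z'\subseteq Z$ of size $t$, a perfect matching of the template without $Z'$ tells us which gadgets should cover their vertex $z$. It selects exactly one gadget for each $a\in I$. So it partitions $A\setminus Z'$ into paths $P_1,\dots,P_r$ whose ends and orders $p_i$ do not depend on $Z'$. We have $p_i\le6\tau\Delta_0g^2l_i\le l_i/2$ and $\sum p_i=|A|-t$.

Put $s=\lceil n/L\rceil$ and write $s=s_1+\dots+s_r$ with integers $0\le s_i\le\lceil l_i/L\rceil$. Choose $Z_0\subseteq Z\setminus R$ of size $t-(g-1)(s+2r)$, and put $Y=(V\setminus A)\cup Z_0$. The numbers
\[
q_i=l_i-p_i-s_i-(g-1)(s_i+2)
\]
are positive and sum to $|Y|-s$. Since $s\ge2n/K$, Fact~\ref{fact:basic}(v) lets us partition $Y$ into paths of orders $q_1,\dots,q_r$ and $s$ single vertices.

For each $i$, arrange $P_i$, the path of order $q_i$ and $s_i$ of the single vertices in a cyclic order. Join consecutive pieces by disjoint paths of length $g$ through $R$. There are $s+2r\le4n/L$ connections to make, so Lemmas~\ref{lem:rooted} and~\ref{lem:connect} apply if $L$ is large. The inner vertices of these paths, together with $Z_0$, form a set $Z'\subseteq Z$ of size exactly $t$. The corresponding paths $P_i$ complete disjoint cycles of lengths $l_1,\dots,l_r$.
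\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

We plant a tree-like neighbourhood of one vertex in a random graph. In this section the implied constants depend only on $\ell$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $k=\lfloor\ell/2\rfloor$ and $\kappa=C_0d/\lambda$, where $C_0$ is large and $c$ is then small. Thus $2\le\kappa\le\sqrt d$. Put $b=\lceil\kappa^2\rceil$ and $s=\lceil d/b\rceil$. Obtain $T_j$ from the complete $b$-ary tree of depth $j$ by replacing each vertex other than the root with an independent set of size $s$, and each edge with a complete bipartite graph. Its level $i\ge1$ has $\Theta(d\kappa^{2i-2})$ vertices. The tree has spectral radius at most $2\sqrt b$, so $T_j$ has spectral radius at most $2s\sqrt b=O(d/\kappa)$.

For odd $\ell$ let $T=T_k$, with root $v$. For even $\ell$ let $T$ consist of $\lceil d\rceil$ disjoint copies of $T_{k-1}$ and a new root $v$ joined to their roots. In both cases $T$ has depth $k$ and spectral radius $O(d/\kappa+\sqrt d)=O(d/\kappa)$. Let $S'$ be its last level and let $S$ be the set of its other vertices. Then $|S|=O(|S'|/\kappa^2)$. For odd $\ell$ we have $|S'|=O(C_0^\ell\Lambda_\ell n/\kappa)$, and for even $\ell$ we have $|S'|=O(C_0^\ell\Lambda_\ell n)$. As $c$ is small, $v(T)\le n/2$ and $|S|\le n/\kappa^2$, and for odd $\ell$ also $|S'|\le n/\kappa$.

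Place $T$ on a set of $n$ vertices, and let $G_0=G(n,d/n)$ on the same set. With high probability every vertex has at least $d/4$ neighbours outside $T$ in $G_0$. Also, with high probability the adjacency matrix of $G_0$ is within $O(\sqrt d)$ of its expectation in operator norm~\cite[Theorem~5.2]{LR}, so that $G_0$ is $(d/n,O(\sqrt d))$-bijumbled. Delete from $G_0$ all edges that meet $S$, and for odd $\ell$ also all edges inside $S'$. Then add $T$, and call the result $G$. It has minimum degree at least $d/4$.

The deleted edges lie in at most three sets $X\times Y$ with $|X||Y|\le n^2/\kappa^2$. For each of them,
\[
e_{G_0}(A\cap X,B\cap Y)\le\Bigl(\frac dn\sqrt{|X||Y|}+O(\sqrt d)\Bigr)\sqrt{|A||B|}=O(d/\kappa)\sqrt{|A||B|}.
\]
The same bound holds for $e_T(A,B)$. So $G$ is $(d/n,O(d/\kappa))$-bijumbled, and hence $(d/n,\lambda)$-bijumbled if $C_0$ is large.

For $i\le k$, the vertices at distance $i$ from $v$ in $G$ form level $i$ of $T$. A cycle of length $2k+1$ through $v$ would have an edge inside one of these levels, and for odd $\ell$ there is no such edge. A cycle of length $2k$ through $v$ would use only edges meeting $S$, so it would lie in $T$. But for even $\ell$ every edge of $T$ at $v$ is a bridge.
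\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} settle the problem from~\cite{HKMP} for every fixed girth. For odd $\ell$ the condition is also tight among $(n,d,\lambda)$-graphs, by~\cite{AK}. Our examples for even $\ell$ are bijumbled but not regular. We have made no effort to optimise $\eps$ or the exponent of the running time, both of which depend on $\delta$, $g$ and $h$.

Our proof does not treat girth that grows with $n$. It would be interesting to know whether there is an absolute constant $\eps>0$ such that every $(n,d,\lambda)$-graph with $d(\eps d/\lambda)^{\ell-2}\ge n$ contains all $2$-factors of girth at least $\ell$, for every $3\le\ell\le n$. This would include the Hamiltonicity theorem of~\cite{DMMPS} for $(n,d,\lambda)$-graphs. Also, when $F$ has no odd cycles we may take $g$ to be any large constant, but we still use the condition on $\Lambda_g$. We do not know whether it can then be replaced by $\lambda\le\eps d$.

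\end{document}
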